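\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dF}{d_{\rm F}}
\newcommand{\dH}{{\rm dist}_{\rm H}}
\newcommand{\hg}{h_{\rm g}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Lipschitz models for commuting homeomorphisms]{Lipschitz models for
commuting homeomorphisms and geometric entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats the converse of Kushnirenko's theorem for actions of
$\Z^d$. A Lipschitz action on a compact subset of a Euclidean space has
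finite geometric entropy. We show that for zero-dimensional spaces this is
the only restriction: any action of finite geometric entropy, free or not,
is conjugate to a Lipschitz action on a compact subset of some $\R^N$. We
then show that when $d\ge2$ the converse fails in positive dimension, however
slowly the number of distinguishable orbits tends to infinity. Our example
is a minimal, uniquely ergodic action on the two-torus that is not even a
measurable factor of a Lipschitz action on a space of finite box-counting
dimension. In particular, the slow entropy of Katok \& Thouvenot is not the
only obstruction to realising commuting measure-preserving transformations by
Lipschitz maps.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask when finitely many commuting homeomorphisms can be made
Lipschitz by placing their phase space suitably in a Euclidean space.
Since the work of Kushnirenko in 1965, the obstructions to this have come
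from counting orbits. We determine how far such counting also provides a
sufficient condition.

Let $T=(T^v)_{v\in\Z^d}$ be an action of $\Z^d$ by homeomorphisms of a
compact metric space $X$. We write $|\cdot|$ for the maximum norm and
$B(r)=\{v\in\Z^d:|v|\le r\}$. Denote by $N(n,\epsilon)$ the least number of
sets $U$ that cover $X$ and satisfy ${\rm diam}(T^vU)\le\epsilon$ for every
$v\in B(n)$. The {\it geometric entropy} of $T$ (Ghys, Langevin \& Walczak,
1988) is
$$
\hg(T)=\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\frac{\log N(n,\epsilon)}{n}.
$$
It is invariant under topological conjugacy. Note that we divide by the
radius of $B(n)$, and not by its cardinality.

We call $T$ {\it Lipschitz} if each $T^v$ is Lipschitz (and so bi-Lipschitz).
By a {\it Lipschitz system} we mean a Lipschitz action on a compact metric
space whose upper box-counting dimension $\dF$ is finite. Any $C^1$ action on
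a compact manifold is an example, as is its restriction to a closed invariant
set. Kushnirenko's argument shows that a Lipschitz system has finite
geometric entropy.

For a single measure-preserving transformation there is a converse. By the
generator theorem of Krieger (1970), an ergodic transformation of finite
entropy is isomorphic to a horseshoe equipped with some invariant Borel
measure.\footnote{The problem changes if the measure is required to be a
smooth volume: OpenAI (2026) gives a transformation of zero entropy with no
$C^\infty$ model of this kind. We make no assumption on the measure.} For
$d\ge2$, Katok \& Thouvenot (1997) showed that the invariant measures of a
Lipschitz system have finite `slow entropy', a measure-theoretic counterpart
of $\hg$ that is bounded above by it. They used this to construct actions with
no smooth model, and Hochman (2012) did the same for infinite measures; see
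Kanigowski, Katok \& Wei (2020) for a survey. These examples all work by
having too many orbits. To our knowledge it has remained open, in both the
topological and the measurable settings, whether an action with few orbits
must have a Lipschitz model.

Positive results are known in special situations. Deroin, Kleptsyn \& Navas
(2007) showed that every countable group of homeomorphisms of the circle is
conjugate to a Lipschitz one, and Roth \& Roth (2018) construct metrics adapted
to the entropy for two classes of single maps. For Cantor systems, Hurder
(2017) studies Lipschitz metrics as a prerequisite for embedding tiling spaces
and other laminations in smooth foliations.

Our first result is that the converse holds whenever $X$ is zero-dimensional:
if $\hg(T)<\infty$ then $T$ is conjugate to a Lipschitz action on a compact
subset of $\R^N$, where $N$ depends only on $d$ and $\hg(T)$. No assumption is
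made on the stabilisers. For example, a $\Z^d$ subshift has such a model if and
only if its number of patterns on $B(n)$ grows at most exponentially in $n$.

By the embedding theorem of Assouad (1983) it is enough to find a doubling
metric for which $T$ is Lipschitz. The usual metric on a subshift will not
serve, since a pattern on $B(n)$ may have very many extensions to $B(n+1)$.
When $d\ge2$ this happens even for the configurations with at most one
non-zero symbol. We instead build one doubling pseudometric for each scale and
superpose them with weights, as is done with single-scale maps in Assouad
(1983) and in Olson \& Robinson (2010). Each pseudometric makes $T$ Lipschitz
only up to an additive error, and this error is absorbed by the next scale.

Our second result is that the hypothesis on the dimension cannot be dropped
when $d\ge2$. For any function $\varphi$ that increases to infinity we find a
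free, minimal, uniquely ergodic action on the two-torus with
$N(n,\epsilon)\le\varphi(n)$ for all large $n$, which is not a measurable
factor of any Lipschitz system. So no bound on the growth of orbits, short of
boundedness, guarantees a Lipschitz model in either setting.

Section 2 contains the elementary facts that we need about geometric entropy
and doubling metrics. In Section 3 we choose markers by a local rule and
discuss local periods, and in Section 4 we use these to treat a single scale.
The embedding theorem is proved in Section 5. Section 6 contains the example
on the torus, whose construction does not depend on Sections 3--5, and we end
with some questions.

\section{Geometric entropy and doubling metrics}

We begin with the necessary condition, whose proof is standard.

\begin{lemma}\label{kush}
A Lipschitz system has finite geometric entropy.
\end{lemma}

\begin{proof}
Let $\Lambda\ge2$ be a Lipschitz constant for the maps $T^s$, $s\in B(1)$. If
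${\rm diam}(U)\le\epsilon\Lambda^{-n}$ then ${\rm diam}(T^vU)\le\epsilon$ for
$v\in B(n)$. Hence $\hg(T)\le\dF(X)\log\Lambda$.
\end{proof}

An {\it observable} is a locally constant map $\alpha$ from $X$ to a finite
set, and $\#\alpha$ is the number of values that it takes. We write
$\alpha\preceq\beta$, and say that $\beta$ {\it determines} $\alpha$, if
$\beta(x)=\beta(y)$ implies that $\alpha(x)=\alpha(y)$. The pattern of $\alpha$
on $B(r)$ is the observable
$$
\alpha^{[r]}(x)=\big(\alpha(T^vx)\big)_{v\in B(r)}.
$$
Every observable is constant on all sufficiently small sets, and if $X$ is
zero-dimensional there are observables with arbitrarily small level sets.
In this case, therefore,
\begin{equation}\label{hobs}
\hg(T)=\sup_\alpha\ \limsup_{n\to\infty}\frac{\log\#\alpha^{[n]}}{n}.
\end{equation}

A pseudometric is {\it $K$-doubling} if, for every $r>0$, each set of diameter
at most $r$ is a union of at most $K$ sets of diameter at most $r/2$. This is
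unaffected by rescaling, and the maximum of a $K_1$-doubling and a
$K_2$-doubling pseudometric is $K_1K_2$-doubling. We will use Assouad's theorem
in the following form.

\begin{theorem}[Assouad]\label{assouad}
If $(X,D)$ is a $K$-doubling metric space then $(X,D^{1/2})$ has a bi-Lipschitz
embedding into $\R^N$, where $N$ depends only on $K$.
\end{theorem}

Our pseudometrics will come from the Hausdorff distance $\dH$ between finite
subsets of $\C^M$, which we equip with the maximum norm.

\begin{lemma}\label{hyper}
On the non-empty subsets of $\C^M$ with at most $m$ points, $\dH$ is
$K$-doubling, where $K$ depends only on $m$ and $M$.
\end{lemma}

\begin{proof}
All the members of a family of diameter at most $r$ lie in the closed
$r$-neighbourhood of any one of them. This neighbourhood is covered by $m'$
sets of diameter at most $r/2$, where $m'$ depends only on $m$ and $M$. Two
members that meet exactly the same sets of this cover are within $r/2$ of each
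other, so we can take $K=2^{m'}$.
\end{proof}

\section{Markers and local periods}

In this section $n$ is an integer that is sufficiently large in terms of $d$.
The {\it local periods} of an observable $\gamma$ at $x$ are the elements of
$$
\Per(\gamma,x)=\{p\in B(n):\ \gamma(T^px)=\gamma(x)\}.
$$
This set is determined by $\gamma^{[n]}(x)$, and
\begin{equation}\label{permono}
\gamma^{[r]}\preceq\gamma'\ \mbox{ and }\ |v|\le r\qquad\Rightarrow\qquad
\Per(\gamma',x)\subseteq\Per(\gamma,T^vx).
\end{equation}

Our first lemma is a marker lemma in the manner of Krieger (1982). It is
important for us that the markers can be located by looking only a little
further than their spacing. To arrange this we borrow two devices from
distributed computing: colour reduction (Linial, 1992) and the construction of
ruling sets one bit at a time (Awerbuch et al., 1989).

\begin{lemma}\label{marker}
Let $\gamma$ be an observable with $\log\#\gamma\le n^{d+2}$. Then there is a
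clopen set $S\subseteq X$ such that
\begin{enumerate}
\item[(m1)] for every $x\in X$ there is a $v\in B(2n)$ with $T^vx\in S$,
\item[(m2)] if $x\in S$, $T^vx\in S$ and $|v|\le n$ then
$v\in\Per(\gamma,x)$, and
\item[(m3)] $\one_S\preceq\gamma^{[n(\log n)^{d+2}]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We say that $y$ is {\it within $r$ of} $x$ if $y=T^vx$ for some $v\in B(r)$.
Put $r=n(\log n)^2$ and $\gamma'=\gamma^{[r]}$. Then
$\log\#\gamma'\le n^{2d+3}$, and we identify the values of $\gamma'$ with the
integers $1,\ldots,\#\gamma'$. Let $q(x)$ be the least prime that divides none
of the non-zero differences $\gamma'(T^vx)-\gamma'(x)$, $v\in B(n)$. The
product of these differences has at most $n^{3d+4}$ prime factors, so $q(x)$ is
bounded by a fixed power of $n$. The `colour'
$$
\big(q(x),\ \gamma'(x)\bmod q(x)\big)
$$
can therefore be written with $\ell=O(\log n)$ bits. If two points within $n$
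of each other have the same colour, then they have the same value of $\gamma'$.

Let $W_0=X$. To form $W_i$, delete from $W_{i-1}$ each point whose $i$th bit is
$1$ and that is within $n$ of a point of $W_{i-1}$ whose $i$th bit is $0$. By
induction every point of $X$ is within $in$ of $W_i$, and points of $W_i$ within
$n$ of each other agree in their first $i$ bits. Set $W=W_\ell$.

Finally, list $n\Z^d\cap B(\ell n)$ as $u_1,\ldots,u_J$, where $J=(2\ell+1)^d$.
Let $S_i$ consist of the points of $T^{u_i}W$ that are not within $n$ of
$S_1\cup\cdots\cup S_{i-1}$, and put $S=\bigcup_iS_i$. Every point is within $n$
of some $T^{u_i}W$, and so within $2n$ of $S$; this is (m1). If $x$ and $T^vx$
are as in (m2) then they lie in the same $S_i$. Their images under $T^{-u_i}$
lie in $W$, and so have the same value of $\gamma'$. Since
$|u_i|\le\ell n\le r$ it follows that $\gamma(x)=\gamma(T^vx)$. Membership of
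$S$ is determined by the pattern of $\gamma$ on $B(r+n+2\ell n+Jn)$, which
gives (m3).
\end{proof}

The local periods need not form a group, but the group that they generate
still consists of periods on a smaller window. We use the Steinitz lemma
(Grinberg \& Sevast'yanov, 1980): in a $d$-dimensional normed space, vectors of
norm at most $r$ with sum zero can be ordered so that every partial sum has
norm at most $dr$.

\begin{lemma}\label{steinitz}
Let $\beta$ be an observable, $m\ge n$ an integer, and $H$ the subgroup of
$\Z^d$ generated by $\Per(\beta^{[5dm]},y)$. If $u,u'\in B(m)$ and $u'-u\in H$
then $\beta(T^uy)=\beta(T^{u'}y)$.
\end{lemma}

\begin{proof}
Write $u'-u$ as a sum of vectors $\pm p$ with $p\in\Per(\beta^{[5dm]},y)$. Apply
the Steinitz lemma to these vectors together with $u-u'$, and permute
cyclically so that $u-u'$ comes last. The partial sums now have norm at most
$4dm$. We obtain a path from $u$ to $u'$ in $B(5dm)$ with steps $\pm p$, and
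$w\mapsto\beta(T^wy)$ is constant along it.
\end{proof}

We will record cosets of such a group by means of characters.

\begin{lemma}\label{char}
Let $H$ be a subgroup of $\Z^d$ generated by a subset of $B(n)$. There is a
homomorphism $\chi_H:\Z^d\to(S^1)^d\subset\C^d$, trivial on $H$, such that
$$
|\chi_H(v)-\chi_H(v')|\ge\e^{-n}\qquad\mbox{whenever}\qquad
v-v'\in B(n^2)\setminus H.
$$
\end{lemma}

\begin{proof}
Choose a maximal linearly independent set among the generators, and complete it
to a basis of $\R^d$ with standard basis vectors $e_i$, $i\in I$. Let
$q=d!\,n^{d+2}$ and $H'=H+\sum_{i\in I}q\Z e_i$. By Cramer's rule the
coordinates of an element of $B(n^2)$ in this basis are smaller than $q$ in
modulus, so $H'\cap B(n^2)=H\cap B(n^2)$. The index $\Delta$ of $H'$ in $\Z^d$ is
at most $d!\,q^d\le\e^n$. Let $P$ be a matrix whose columns form a basis of
$H'$, and let $\chi_H(v)=\exp(2\pi{\rm i}P^{-1}v)$, taken coordinatewise. The
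kernel of $\chi_H$ is $H'$ and its coordinates are $\Delta$th roots of unity,
from which the inequality follows.
\end{proof}

\section{A doubling pseudometric at a single scale}

The following proposition is the main step in the embedding theorem. It
provides a doubling pseudometric that resolves a given observable, and for
which $T$ is Lipschitz up to an error much smaller than the resolution.
Properties (a3) and (a4) limit the amount of new information that the
construction creates.

\begin{proposition}\label{single}
There are positive integers $b,c_1,c_2,L$ depending only on $d$, and for each
integer $R\ge1$ constants $K,n_*$ depending only on $d$ and $R$, with the
following property. Suppose that $n\ge n_*$ is an integer and that $\beta$ is an
observable with $\#\beta^{[c_1n]}\le\e^{Rn}$. Then there are an observable
$\Theta$ and a $K$-doubling pseudometric $\rho\le1$ on $X$, with $\rho(x,y)=0$
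if and only if $\Theta(x)=\Theta(y)$, such that
\begin{enumerate}
\item[(a1)] $\rho(x,y)<\e^{-bn}$ implies that $\beta(x)=\beta(y)$,
\item[(a2)] $\rho(T^sx,T^sy)\le L\rho(x,y)+\e^{-(2b+1)n}$ for all $x,y\in X$
and $s\in B(1)$,
\item[(a3)] $\Theta\preceq\beta^{[n^{1+\eta}]}$, where $\eta=1/(2d)$, and
\item[(a4)] for every $r\ge0$, $\Theta^{[r]}$ takes at most $n^{c_2(1+r/n)^d}$
values on each level set of $\beta^{[r+c_1n]}$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. To each marker near $x$ we attach
a vector that records the pattern around the marker and its position, and whose
length decays exponentially as the marker recedes. Where the pattern is
periodic the markers repeat along a subspace, and the length can decay only in
the transverse directions. We therefore treat each possible dimension of this
subspace separately.

We fix the constants
$$
b=3d^2+6d+2,\qquad a=2b+2,\qquad c=a+2d+2,\qquad c_1=6dc+1,
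$$
and write $\delta=\e^{-an}$. Throughout, $n$ is large in terms of $d$ and $R$,
and $C$ denotes a constant, not always the same, that depends only on $d$.

\subsection{Construction of the markers for a given $\beta$}

Put $\kappa=\beta^{[5dcn]}$ and $\lambda=\kappa^{[n]}$, and let $H(y)$ be the
group generated by $\Per(\kappa,y)$. The `label' $\lambda(y)$ determines both
$H(y)$ and $\beta^{[cn]}(y)$. Since $\#\lambda\le\e^{Rn}$ there is a map $\iota$
from the set of labels into $[0,1]^R$ that sends distinct labels to points at
least $\e^{-n}$ apart.

Starting from $\gamma_d=\lambda$ we make the following definitions for
$k=d,d-1,\ldots,0$ in turn. Let $S_k$ be the set given by Lemma \ref{marker} for
the observable $\gamma_k^{[n]}$, and put
$$
\xi_k=\big(\gamma_k^{[n]},\one_{S_k}\big)^{[2cn]},\qquad
\gamma_{k-1}=\xi_k^{[2n]}.
$$
The lemma applies because $\gamma_k^{[n]}$ is determined by the pattern of
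$(\beta,\one_{S_d},\ldots,\one_{S_{k+1}})$ on $B(Cn)$, so that
$\log\#\gamma_k^{[n]}\le(2Cn+1)^d(Rn+d)\le n^{d+2}$. Each $\gamma_k$ determines
$\lambda$, and by (m3)
\begin{equation}\label{local}
\xi_k\preceq\beta^{[Cn(\log n)^{d+2}]}.
\end{equation}

Let $V_k(y)\subseteq\R^d$ be the linear span of $\Per(\gamma_k,y)$, and set
$$
M_k=\{y\in S_k:\ \dim V_k(y)\le k\}.
$$
We say that $x$ is {\it $k$-regular} if $\Per(\xi_k,x)$ contains $k$ linearly
independent vectors. Every point is $0$-regular, and by convention no point is
$(d+1)$-regular. For $0\le k\le d$ we have
\begin{equation}\label{cover}
x\mbox{ is not $(k+1)$-regular}\quad\Rightarrow\quad
T^vx\in M_k\mbox{ for some }v\in B(2n).
\end{equation}
Indeed, (m1) gives $v\in B(2n)$ with $T^vx\in S_k$. If $k=d$ there is nothing
more to check, while if $k<d$ then
$\Per(\gamma_k,T^vx)\subseteq\Per(\xi_{k+1},x)$ by \eqref{permono}.

\subsection{The vector attached to a marker}

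Suppose that $y=T^vx\in M_k$. Let $Q$ be the matrix of the orthogonal projection
onto $V_k(y)^\perp$, let $\chi=\chi_{H(y)}$ be the homomorphism of Lemma
\ref{char} (chosen once for each subgroup), and put
$$
z=Qv,\qquad E=\prod_{i=1}^d\frac1{\cosh z_i},\qquad t=(\tanh z_i)_{i=1}^d.
$$
We define $\psi_k(x,v)=E\omega$, where
$$
\omega=\big(1,\ Q,\ t,\ \iota(\lambda(y)),\ \chi(e_1),\ldots,\chi(e_d),\
\chi(v)\big)\in\C^M
$$
and $M$ depends only on $d$ and $R$. Let $\Omega$ be the set of all vectors of
this shape, in which the entries of $Q$ and $t$ range over $[-1,1]$, those of
$\iota$ over $[0,1]$, and the remaining ones after the first over $S^1$. Every
element of $\Omega$ has norm $1$ and first coordinate $1$, so
\begin{equation}\label{cone}
|E-E'|\le|E\omega-E'\omega'|\qquad\mbox{and}\qquad
E|\omega-\omega'|\le2|E\omega-E'\omega'|
\end{equation}
for all $E,E'\ge0$ and $\omega,\omega'\in\Omega$.

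\begin{lemma}\label{vectors}
The vectors $\psi_k(x,v)$ have the following properties.
\begin{enumerate}
\item[(v1)] For each $s\in B(1)$ there is a positively homogeneous
$C$-Lipschitz map $F_s:[0,\infty)\Omega\to\C^M$ such that
$\psi_k(T^sx,v-s)=F_s\psi_k(x,v)$.
\item[(v2)] If $v,v'\in B(cn)$, $\sigma,\sigma'>0$ and
$$
|\sigma\psi_k(x,v)-\sigma'\psi_k(x',v')|<\tfrac12\e^{-n}|\sigma\psi_k(x,v)|,
$$
then $\beta(x)=\beta(x')$.
\item[(v3)] If $T^vx$ and $T^{v'}x$ lie in $M_k$ and $|v-v'|\le n$, then
$\psi_k(x,v)=\psi_k(x,v')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $(x,v)$ by $(T^sx,v-s)$ leaves the marker $y$ unchanged. With $q=Qs$,
its effect is
$$
E\mapsto E\prod_{i=1}^d\frac1{\cosh q_i-t_i\sinh q_i},\qquad
t_i\mapsto\frac{t_i-\tanh q_i}{1-t_i\tanh q_i},\qquad
\chi(v)\mapsto\chi(v)\prod_{i=1}^d\chi(e_i)^{-s_i}.
$$
Since $|q|\le d$ the denominators are bounded away from zero on $\Omega$. So the
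new vector is $EG_s(\omega)$, where $G_s:\Omega\to\C^M$ is bounded by $C$ and is
$C$-Lipschitz. By \eqref{cone} the map $F_s(E\omega)=EG_s(\omega)$ satisfies
(v1).

In (v2), \eqref{cone} gives $|\omega-\omega'|<\e^{-n}$. The markers $y=T^vx$ and
$y'=T^{v'}x'$ therefore have the same label, and hence the same group $H$.
Comparing the last entries of $\omega$ and $\omega'$, Lemma \ref{char} shows that
$v-v'\in H$. Lemma \ref{steinitz}, with $m=cn$, now yields
$$
\beta(x)=\beta(T^{-v}y)=\beta(T^{-v'}y)=\beta(T^{-v'}y')=\beta(x').
$$

In (v3) the two markers have the same value of $\gamma_k^{[n]}$, by (m2), and so
the same $V_k$, $\lambda$ and $H$. Moreover $v'-v$ is a local period of
$\gamma_k$, and so of $\kappa$, at $T^vx$. It thus lies in $V_k\cap H$, whence
$Qv=Qv'$ and $\chi(v)=\chi(v')$.
\end{proof}

For a finite set $A\subset\C^M$ we write $\|A\|=\max_{w\in A}|w|$ and
$$
[A]_\delta=\{0\}\cup\{w\in A:\ |w|\ge\delta\}.
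$$
Let $J_k(x)=\{v\in B(cn):T^vx\in M_k\}$, and define
$$
\Psi_k(x)=\big[\{\psi_k(x,v):\ v\in J_k(x)\}\big]_\delta.
$$
Then $\|\Psi_k(x)\|\le1$, and by (v3) this set has at most $1+(2c)^d$ points. At
a regular point it does not matter exactly where we stop looking for markers.

\begin{lemma}\label{regular}
If $x$ is $k$-regular and $|u|\le n$ then
$$
\Psi_k(T^ux)=\big[\{\psi_k(T^ux,v-u):\ v\in J_k(x)\}\big]_\delta.
$$
In particular $\dH\big(\Psi_k(T^sx),F_s\Psi_k(x)\big)\le C\delta$ for
$s\in B(1)$.
\end{lemma}

\begin{proof}
The two sides differ only in that $v$ ranges over $u+B(cn)$ on the left and over
$B(cn)$ on the right. Both sets lie between $B((c-1)n)$ and $B((c+1)n)$. So
suppose that $|v|\le(c+1)n$, that $T^vx\in M_k$, and that
$|\psi_k(T^ux,v-u)|\ge\delta$. It suffices to find $v'\in B((c-1)n)$ with
$T^{v'}x\in M_k$ that gives the same vector.

Let $p_1,\ldots,p_k\in\Per(\xi_k,x)$ be linearly independent. By \eqref{permono}
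they are local periods of $(\gamma_k^{[n]},\one_{S_k})$ at $T^wx$ for every
$w\in B(2cn)$. In particular they lie in $V_k(T^vx)$, and since this space has
dimension at most $k$ they form a basis of it. Thus
$v-Qv=\sum_i\tau_ip_i$ for some real $\tau_i$. The lower bound on the length of
the vector gives $|Q(v-u)|\le an+\log2$, and so $|Qv|\le(a+d+1)n$.

Follow the points $v-\sum_i\lfloor\zeta\tau_i\rfloor p_i$ as $\zeta$ increases
from $0$ to $1$, changing one coefficient at a time. This gives a path with
steps $\pm p_i$ that starts at $v$, stays within $dn$ of the segment from $v$ to
$Qv$, and ends at a point $v'$ with $|v'|\le(a+2d+1)n=(c-1)n$. The path lies in
$B(2cn)$. Since $(\gamma_k^{[n]},\one_{S_k})$ determines membership of $M_k$, we
have $T^wx\in M_k$ for every $w$ on the path. By (v3) the vector
$\psi_k(T^ux,w-u)$ is constant along it.

For the last statement take $u=s$. By (v1), the sets $\Psi_k(T^sx)$ and
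$F_s\Psi_k(x)$ can differ only in vectors of length at most $C\delta$, and both
contain $0$.
\end{proof}

\subsection{Combining the different dimensions}

We have no control over $\Psi_k$ at points that are not $k$-regular. At such
points, however, \eqref{cover} provides a marker of lower dimension, and we use
it to switch $\Psi_k$ off.

Put $\theta_k=\e^{-(2d+k)n}$ and $\mu_{-1}=0$, and for $k=0,\ldots,d$ define
\begin{align*}
\sigma_k(x)&=\left(\frac{\theta_k}{\max(\theta_k,\mu_{k-1}(x))}\right)^{a},\\
\Theta_k(x)&=\begin{cases}\sigma_k(x)\Psi_k(x)&\mbox{if }
\mu_{k-1}(x)<\theta_{k-1},\\ \{0\}&\mbox{otherwise},\end{cases}\\
\mu_k(x)&=\max\big(\mu_{k-1}(x),\|\Theta_k(x)\|\big).
\end{align*}
In the second case $\sigma_k(x)\le\delta$, so we always have
$\dH(\Theta_k(x),\sigma_k(x)\Psi_k(x))\le\delta$. Furthermore
\begin{equation}\label{big}
x\mbox{ is not $(k+1)$-regular}\quad\Rightarrow\quad\mu_k(x)\ge\theta_k.
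\end{equation}
To see this, note that the marker in \eqref{cover} has $\sum_i|z_i|\le2dn$, so
that $\|\Psi_k(x)\|\ge\e^{-2dn}\ge\theta_k$. If $\mu_{k-1}(x)<\theta_k$ then
$\Theta_k(x)=\Psi_k(x)$, and \eqref{big} follows. Two consequences are that
$\mu_d\ge\theta_d$ everywhere, and that the first case in the definition of
$\Theta_k$ occurs only at $k$-regular points.

Finally let $w_{-1}=1$, $w_k=\theta_0\theta_1\cdots\theta_k$, $\Delta_{-1}=0$ and
$$
\Delta_k(x,y)=\max_{0\le i\le k}w_i\,\dH\big(\Theta_i(x),\Theta_i(y)\big).
$$

\begin{lemma}\label{almostlip}
For $-1\le k\le d$, $s\in B(1)$ and $x,y\in X$,
$$
\mu_k(T^sx)\le C(\mu_k(x)+\delta)\qquad\mbox{and}\qquad
\Delta_k(T^sx,T^sy)\le C(\Delta_k(x,y)+\delta).
$$
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=-1$ being trivial. Put
$g(x)=\sigma_k(T^sx)/\sigma_k(x)$. Since $\delta\le\theta_k$, the first
inequality for $k-1$, applied at $T^sx$ with $-s$, shows that $g\le C$. We claim
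that for every $x$
\begin{equation}\label{step}
\dH\big(\Theta_k(T^sx),\ g(x)F_s\Theta_k(x)\big)\le C\delta.
\end{equation}
If $\mu_{k-1}(x)<\theta_{k-1}$ then $x$ is $k$-regular and
$g(x)F_s\Theta_k(x)=\sigma_k(T^sx)F_s\Psi_k(x)$, so \eqref{step} follows from
Lemma \ref{regular}. Otherwise $\Theta_k(x)=\{0\}$, while
$\|\Theta_k(T^sx)\|\le g(x)\sigma_k(x)\le C\delta$. This proves \eqref{step}, and
with it the first inequality for $k$.

Now $\log\sigma_k$ is an $(a/\theta_k)$-Lipschitz function of $\mu_{k-1}$, and
$$
|\mu_{k-1}(x)-\mu_{k-1}(y)|\le\Delta_{k-1}(x,y)/w_{k-1}.
$$
Since $g$ is bounded and $w_k=w_{k-1}\theta_k$, the inductive hypothesis gives
$$
w_k|g(x)-g(y)|\le C\big(\Delta_{k-1}(x,y)+\Delta_{k-1}(T^sx,T^sy)\big)
\le C(\Delta_{k-1}(x,y)+\delta).
$$
By \eqref{step} and (v1),
$$
\dH\big(\Theta_k(T^sx),\Theta_k(T^sy)\big)\le
C\Big(\delta+\dH\big(\Theta_k(x),\Theta_k(y)\big)+|g(x)-g(y)|\Big),
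$$
and on multiplying by $w_k$ we obtain the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Take $\Theta=(\Theta_0,\ldots,\Theta_d)$ and $\rho=\Delta_d$. Each $\Theta_k(x)$
contains $0$ and lies in the unit ball, so $\rho\le1$, and $\rho$ is $K$-doubling
by Lemma \ref{hyper}. Since $\xi_k$ determines $\Psi_k$, \eqref{local} shows that
$\Theta$ is an observable satisfying (a3). Property (a2) is Lemma
\ref{almostlip}, because $C\delta\le\e^{-(2b+1)n}$ for large $n$.

For (a1), recall that $\mu_d(x)\ge\theta_d$, so that some $\Theta_k(x)$ contains
a vector of length at least $\theta_d$. By the choice of $b$ we have
$\e^{-bn}\le\frac12\e^{-n}\theta_dw_d$. Hence if $\rho(x,y)<\e^{-bn}$ there is an
element of $\Theta_k(y)$, necessarily non-zero, at distance less than
$\frac12\e^{-n}\theta_d$ from this vector. Then $\beta(x)=\beta(y)$ by (v2).

It remains to prove (a4). Divide $B(r)$ into at most $(2+2r/n)^d$ cells of
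diameter at most $n$. Given $x$, we make a record for each cell and each $k$. If
there is no $u$ in the cell for which $T^ux$ is $k$-regular, we record this fact;
in this case $\Theta_k(T^ux)=\{0\}$ throughout the cell. Otherwise we record
\begin{itemize}
\item one such $u$;
\item a set $J'\subseteq J_k(T^ux)$ with at most $(2c)^d$ elements, such that
every element of $J_k(T^ux)$ is at distance at most $n$ from $J'$; and
\item for each $v\in J'$, a basis of $V_k(T^{u+v}x)$ chosen from $B(n)$.
\end{itemize}
There are at most $n^C$ possibilities for this record. The labels
$\lambda(T^{u+v}x)$ can be read from $\beta^{[r+c_1n]}(x)$. By (v3) and Lemma
\ref{regular}, these labels and the record determine $\Psi_k(T^{u'}x)$ for every
$u'$ in the cell. The sets $\Theta_0(T^{u'}x),\ldots,\Theta_d(T^{u'}x)$ can then
be computed in turn. So $\Theta^{[r]}(x)$ is determined by $\beta^{[r+c_1n]}(x)$
and the records, which proves (a4).
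\end{proof}

\section{Embedding zero-dimensional actions of finite geometric entropy}

We can now prove our embedding theorem. We apply Proposition \ref{single} at a
geometric sequence of scales, asking each scale to resolve what was built at the
previous one. The point to be checked is that the information so accumulated
stays linear in the scale. For this we use (a4) at the most recent scales and
(a3) at all the earlier ones.

\begin{theorem}\label{main}
Let $T$ be an action of $\Z^d$ by homeomorphisms of a zero-dimensional compact
metric space $X$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\hg(T)<\infty$;
\item[(ii)] $T$ is topologically conjugate to a Lipschitz system;
\item[(iii)] $T$ is topologically conjugate to a Lipschitz action on a compact
subset of some $\R^N$.
\end{enumerate}
In (iii) one can take $N$ to depend only on $d$ and $\hg(T)$.
\end{theorem}

\begin{proof}
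Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{kush}. Suppose
that $h=\hg(T)<\infty$. Put $c_3=2c_1+3$ and $R=\lceil(h+1)c_3\rceil+1$, and let
$n_j=2^jn_0$, where the integer $n_0\ge n_*$ is large. Using \eqref{hobs}, choose
observables $\alpha_0\preceq\alpha_1\preceq\cdots$ that together separate the
points of $X$ and satisfy
\begin{equation}\label{alphas}
\#\alpha_j^{[m]}\le\e^{(h+1)m}\qquad\mbox{for all integers }m\ge n_j.
\end{equation}
(Start with a constant, and repeat each term of a separating sequence until the
next one satisfies this bound.)

Let $\beta_0=\alpha_0$. Given $\beta_j$, let $\Theta^{(j)}$ and $\rho_j$ be
provided by Proposition \ref{single} with $n=n_j$, and set
$$
\beta_{j+1}=\big(\alpha_{j+1},\,(\Theta^{(j)})^{[1]}\big).
$$
For this to make sense we must show, assuming that the construction has reached
$\beta_j$, that
\begin{equation}\label{budget}
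\#\beta_j^{[c_1n_j]}\le\e^{Rn_j}.
\end{equation}
For $i\le j$ write $P_i(r)=\log\#(\alpha_j,\beta_i)^{[r]}$. For $i<j$, properties
(a3) and (a4) give respectively
\begin{align}
P_{i+1}(r)&\le P_i(r+1+n_i^{1+\eta}),\label{old}\\
P_{i+1}(r)&\le P_i(r+1+c_1n_i)+c_2\Big(1+\frac{r+1}{n_i}\Big)^d\log n_i.
\label{recent}
\end{align}
Starting from $P_j(c_1n_j)$ we descend to $i=0$, using \eqref{recent} when
$n_i^{1+\eta}>n_j$ and \eqref{old} otherwise. The radius never exceeds
$$
c_1n_j+\sum_{i<j}(1+c_1n_i)+\sum_{n_i^{1+\eta}\le n_j}n_i^{1+\eta}\le c_3n_j.
$$
Whenever \eqref{recent} is used we have $n_j/n_i\le n_j^\eta$. Since
$d\eta=1/2$, the additional terms sum to at most $Cn_j^{1/2}(\log n_j)^2$, which
is at most $n_j$ if $n_0$ is large. Finally
$P_0(c_3n_j)\le(h+1)c_3n_j$ by \eqref{alphas}, and \eqref{budget} follows.

Now define
$$
D(x,y)=\sup_{j\ge0}\ \e^{-n_j}\rho_j(x,y).
$$
This is a uniform limit of locally constant pseudometrics, and by (a1) it
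separates points. Since $X$ is compact, $D$ is a metric that induces its
topology. Applying (a1) at scale $n_{j+1}=2n_j$ shows that
\begin{equation}\label{absorb}
D(x,y)<\e^{-(2b+2)n_j}\quad\Rightarrow\quad
\rho_j(T^sx,T^sy)=0\ \mbox{ for all }s\in B(1).
\end{equation}

Take $s\in B(1)$. For each $j$, either $\rho_j(T^sx,T^sy)=0$ or, by (a2) and
\eqref{absorb},
$$
\e^{-n_j}\rho_j(T^sx,T^sy)\le LD(x,y)+\e^{-(2b+2)n_j}\le(L+1)D(x,y).
$$
Thus $T^s$ is $(L+1)$-Lipschitz with respect to $D$.

To see that $D$ is doubling, let $U$ have diameter at most $r$. An index $j$ with
$\e^{-n_j}\le r/2$ contributes at most $r/2$ to $D$. If $\e^{-(2b+2)n_j}>r$ then
$\rho_j$ vanishes on $U\times U$, by \eqref{absorb}. Any two of the remaining
indices $i,j$ satisfy
$$
n_j<\log(2/r)\le\log2+(2b+2)n_i,
$$
so there are at most $m=1+\log_2(2b+3)$ of them. Subdividing $U$ once for each of
these, we write $U$ as a union of at most $K^m$ sets of diameter at most $r/2$.

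The action is also Lipschitz with respect to $D^{1/2}$, and so Theorem
\ref{assouad} gives (iii).
\end{proof}

For a subshift every observable is determined by a finite pattern of the symbol
at the origin, and so the theorem takes the following form.

\begin{corollary}
A $\Z^d$ subshift is conjugate to a Lipschitz action on a compact subset of a
Euclidean space if and only if there is a constant $A$ such that it has at most
$\e^{An}$ patterns on $B(n)$ for every $n\ge1$.
\end{corollary}

We also record a consequence for measure-preserving actions, which should be
compared with the example in the next section.

\begin{corollary}\label{discrete}
Every ergodic action of $\Z^d$ with discrete spectrum on a standard probability
space is isomorphic to a Lipschitz action, with an invariant Borel probability
measure, on a compact subset of $\R^N$, where $N$ depends only on $d$.
\end{corollary}

\begin{proof}
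The $\sigma$-algebra is generated by countably many functions $f_i$ with values in
$\R/\Z$ that satisfy $f_i\circ T^v=f_i+v\cdot\tau_i$ on an invariant set of full
measure. Let $g_1,g_2,\ldots$ be the functions $\one_I\circ f_i$, where $I$ is a
half-open dyadic arc. Each $g_l$ has at most $2(2n+1)^d$ patterns on $B(n)$. The
closure of the set of arrays $(g_l(T^vx))_{l,v}$, with the shift, is therefore a
zero-dimensional model whose geometric entropy is zero, by \eqref{hobs}. Now
apply Theorem \ref{main}.
\end{proof}

\section{Non-existence of Lipschitz models}

In this section $d\ge2$. We write $\T=\R/\Z$, and fix $\tau\in\R^d$ such that
$1,\tau_1,\ldots,\tau_d$ are rationally independent. Our example is the action on
$\T^2$ given by
\begin{equation}\label{skew}
T^v(x,y)=\Big(x+v\cdot\tau,\ y+\sum_{j=1}^\infty
\big[u_j(x+v\cdot\tau)-u_j(x)\big]\Big)
\end{equation}
for suitable continuous functions $u_j:\T\to\R$. Sums of coboundaries of this
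kind are familiar from Furstenberg (1961) and Anosov \& Katok (1970). Along an
orbit, $u_j$ will look like a field of independent signs of amplitude
$$
a_j=\frac1{2\sqrt j}.
$$
Since $a_j\to0$, an observer with a fixed resolution does not see the complexity
of this field. A Lipschitz system has too few orbits to follow the signs, and
since $\sum a_j^2=\infty$ it loses track of $y$ altogether.

\subsection{Construction of the functions $u_j$}

Let $\varphi$ be a positive non-decreasing function that tends to infinity. Put
$n_0=1$ and $U_i=u_1+\cdots+u_i$, with $U_0=0$. Suppose that
$u_1,\ldots,u_{j-1}$ and $n_{j-1}$ have been chosen. Take an integer $q_j\ge2^j$
such that
\begin{equation}\label{modulus}
{\rm dist}(x,x')\le1/q_j\quad\Rightarrow\quad
|U_i(x)-U_i(x')|\le2^{-j}\ \mbox{ for all }i<j,
\end{equation}
and then an integer $\ell_j\ge\max(q_j,4^jn_{j-1})$ with
$\varphi(\ell_j)\ge q_j^2$. Set
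$$
r_j=2^{j+1}d\,\ell_j,\qquad m_j=4^jr_j,\qquad n_j=m_jr_j,
$$
and divide the cube $F_j=\{0,\ldots,n_j-1\}^d$ into $m_j^d$ cubical cells of side
$r_j$. The only place that we use $d\ge2$ is in the inequality
\begin{equation}\label{rank}
n_j/m_j^d\le r_j/m_j=4^{-j}.
\end{equation}

For each assignment $\omega$ of a sign $\omega_\Gamma=\pm1$ to every cell $\Gamma$,
define $w_\omega:\Z^d\to\R$ to be zero outside $F_j$ and
$$
w_\omega(v)=a_j\,\omega_\Gamma\,
\min\big(1,\ {\rm dist}(v,\Z^d\setminus\Gamma)/\ell_j\big)
\qquad\mbox{for }v\in\Gamma.
$$
This function is $(1/\ell_j)$-Lipschitz. Its modulus does not depend on $\omega$,
and equals $a_j$ on all but a proportion $2^{-j}$ of $F_j$.

The Rokhlin lemma for free measure-preserving actions of $\Z^d$ (Conze, 1972;
Katznelson \& Weiss, 1972) gives a Borel set $E\subset\T$ whose translates
$E+v\cdot\tau$, $v\in F_j$, are disjoint and have total Lebesgue measure greater
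than $1-2^{-j}$. Inside $E$ choose disjoint compact sets $E_\omega$, one for each
$\omega$ and all of the same measure, whose translates still have total measure
greater than $1-2^{-j}$. Choose continuous functions $\chi_\omega:\T\to[0,1]$,
equal to $1$ on $E_\omega$, such that the translates of all their supports by
$v\cdot\tau$, $v\in F_j$, remain disjoint. We define
$$
u_j(x)=\sum_\omega\sum_{v\in\Z^d}\chi_\omega(x-v\cdot\tau)\,w_\omega(v).
$$

At most one term of this sum is non-zero. So $|u_j|\le a_j$, with equality outside
a set of measure $2^{1-j}$, and
\begin{equation}\label{tower}
u_j(x+v\cdot\tau)=w_\omega(v)\qquad\mbox{for }x\in E_\omega,\ v\in F_j.
\end{equation}
For $s\in B(1)$ the difference $u_j(x+s\cdot\tau)-u_j(x)$ is the sum of the terms
$\chi_\omega(x-v\cdot\tau)[w_\omega(v+s)-w_\omega(v)]$, of which at most two are
non-zero. Hence $|u_j(x+v\cdot\tau)-u_j(x)|\le2|v|/\ell_j$ for every $v$, and so
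\begin{equation}\label{tail}
\sum_{l>j}|u_l(x+v\cdot\tau)-u_l(x)|\le\sum_{l>j}2\cdot4^{-l}\le2^{-j}
\qquad\mbox{whenever }|v|\le n_j.
\end{equation}
Thus the series in \eqref{skew} converges uniformly for each $v$, and defines a
free action of $\Z^d$ by area-preserving homeomorphisms of $\T^2$.

\begin{lemma}\label{slow}
For every $\epsilon>0$ the action \eqref{skew} satisfies
$N(n,\epsilon)\le\varphi(n)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Suppose that $\ell_j\le n<\ell_{j+1}$ and $|v|\le n$. By \eqref{tail}, with $j+1$
in place of $j$, the series in \eqref{skew} differs from
$U_{j-1}(x+v\cdot\tau)-U_{j-1}(x)$ by at most $2a_j+2a_{j+1}+2^{-j}$. It follows
from \eqref{modulus} that $T^v$ maps a square of side $1/q_j$ to a set of diameter
$O(j^{-1/2})$. So for large $j$ we have
$N(n,\epsilon)\le q_j^2\le\varphi(\ell_j)\le\varphi(n)$.
\end{proof}

\subsection{Joinings with Lipschitz systems}

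We now show that however the action \eqref{skew} is coupled to a Lipschitz system,
the coordinate $y$ is independent of all the others. We write
$e(t)=\e^{2\pi{\rm i}t}$.

\begin{proposition}\label{joining}
Let $S$ be a Lipschitz system on a space $Z$, and let $\nu$ be a Borel probability
measure on $Z\times\T^2$ that is invariant under the maps $S^v\times T^v$. Then
$$
\int f(z,x)\,e(ky)\dd\nu(z,x,y)=0
$$
for every Lipschitz function $f:Z\times\T\to\C$ and every integer $k\ne0$.
\end{proposition}

\begin{proof}
We may assume that $|f|\le1$. Constants in this proof may depend on $S$, $f$ and
$k$, but not on the indices $i$ and $j$. The $x$-marginal of $\nu$ is invariant
under an irrational rotation, and so is Lebesgue measure. For $i\le j$ put
$$
g_{i,j}(z,x,y)=f(z,x)\,e\big(k[y-U_j(x)+U_i(x)]\big),\qquad
I_{i,j}=\int g_{i,j}\dd\nu.
$$
The integral in the statement is $I=I_{i,i}$, for any $i$. We will show that for
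$i<j$
\begin{equation}\label{contract}
|I_{i,j-1}-\cos(2\pi ka_j)\,I_{i,j}|\le C2^{-j}.
\end{equation}
Given this, we have
$$
|I|\le\prod_{l=i+1}^j|\cos(\pi k/\sqrt l\,)|+C2^{-i}.
$$
The product tends to zero as $j\to\infty$, and on letting $i\to\infty$ we obtain
$I=0$.

Fix $i<j$ and write $g=g_{i,j}$, so that $g_{i,j-1}=g\,e(ku_j)$. Since
$\cos(2\pi ku_j)=\cos(2\pi ka_j)$ outside a set of measure $2^{1-j}$,
\eqref{contract} will follow from
\begin{equation}\label{sine}
\Big|\int g\,\sin(2\pi ku_j(x))\dd\nu\Big|\le C2^{-j}.
\end{equation}

We first count the possible behaviours of $g$ along $F_j$. For $p=(z,x,y)$ and
$v\in F_j$ let $G_p(v)=g((S^v\times T^v)p)$. By \eqref{tail},
$$
G_p(v)=f(S^vz,x+v\cdot\tau)\,e\big(k[y-U_j(x)+U_i(x+v\cdot\tau)]\big)+O(2^{-j}).
$$
Let $\Lambda\ge2$ be a Lipschitz constant for the maps $S^s$, $s\in B(1)$. By
\eqref{modulus}, the function $G_p$ is determined to within $C2^{-j}$ once we know
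$(z,x)$ to within $q_j^{-1}\Lambda^{-n_j}$ and $y-U_j(x)\in\T$ to within $2^{-j}$.
Now $\dF(Z\times\T)<\infty$ and $2^j\le q_j\le n_j$. So there is a family
$\mathcal G$ of at most $\e^{Cn_j}$ functions on $F_j$, all bounded by $1$, such
that every $G_p$ is uniformly within $C2^{-j}$ of a member of $\mathcal G$.

For $G\in\mathcal G$ set
$$
Y_G(\omega)=n_j^{-d}\sum_{v\in F_j}G(v)\sin(2\pi kw_\omega(v)).
$$
The part of the integral in \eqref{sine} on which $x$ lies in none of the sets
$E_\omega+v\cdot\tau$ is at most $2^{-j}$. By the invariance of $\nu$ and
\eqref{tower}, the rest is
$$
\sum_\omega\int_{\{x\in E_\omega\}}\ \sum_{v\in F_j}G_p(v)
\sin(2\pi kw_\omega(v))\dd\nu(p).
$$
The sets $E_\omega$ have equal measures, whose sum is at most $n_j^{-d}$. The
left-hand side of \eqref{sine} is therefore at most
$$
C2^{-j}+{\mathbb E}\max_{G\in\mathcal G}|Y_G(\omega)|,
$$
where the signs $\omega_\Gamma$ are now independent and uniformly distributed.

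Since the sine is odd, $Y_G=\sum_\Gamma c_\Gamma\omega_\Gamma$ with coefficients
$|c_\Gamma|\le m_j^{-d}$ that do not depend on $\omega$. So if $Y$ is the real or
imaginary part of $Y_G$ then ${\mathbb E}\,\e^{tY}\le\exp(t^2/(2m_j^d))$ for all
real $t$. The usual bound for the maximum of subgaussian variables, together with
\eqref{rank}, gives
$$
{\mathbb E}\max_{G\in\mathcal G}|Y_G|\le
2\left(\frac{2\log(2\,\#\mathcal G)}{m_j^d}\right)^{1/2}
\le C\left(\frac{n_j}{m_j^d}\right)^{1/2}\le C2^{-j}.
$$
This proves \eqref{sine}.
\end{proof}

\begin{theorem}\label{nomodel}
Let $d\ge2$, and let $\varphi$ be a positive non-decreasing function that tends to
infinity. There is a free, minimal, uniquely ergodic action $T$ of $\Z^d$ by
area-preserving homeomorphisms of $\T^2$ such that
\begin{enumerate}
\item[(i)] for every $\epsilon>0$, $N(n,\epsilon)\le\varphi(n)$ for all large $n$,
and
\item[(ii)] $T$, with Lebesgue measure, is not a measurable factor of any Lipschitz
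system equipped with an invariant Borel probability measure.
\end{enumerate}
In particular $T$ is neither topologically conjugate nor measurably isomorphic to a
Lipschitz system.
\end{theorem}

\begin{proof}
We take the action \eqref{skew}, for which (i) is Lemma \ref{slow}. Applying
Proposition \ref{joining} with $Z$ a single point shows that every invariant
probability measure on $\T^2$ has the Fourier coefficients of Lebesgue measure. So
$T$ is uniquely ergodic, and it is minimal because this measure has full support.

Suppose that $\pi=(\pi_1,\pi_2):Z\to\T^2$ were a measurable factor map from a
Lipschitz system with invariant measure $\nu_0$. Apply Proposition \ref{joining} to
the image of $\nu_0$ under $z\mapsto(z,\pi(z))$. We find that the function
$e(\pi_2)$, which has modulus one, is orthogonal to every Lipschitz function on
$Z$. This is impossible, since such functions are dense in $L^2(\nu_0)$.
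\end{proof}

Taking $\varphi(n)=\log(2+n)$, for example, we obtain an action whose geometric
entropy and slow entropy both vanish, but which is not isomorphic to any $C^1$
action on a compact manifold, whatever the invariant measure. Note that it is a
circle extension of an action with discrete spectrum, and that the latter always
has a Lipschitz model (Corollary \ref{discrete}).

Our two theorems together show that this action cannot be coded efficiently by
symbols.

\begin{corollary}
The action in Theorem \ref{nomodel} is not a topological factor of any
zero-dimensional action of finite geometric entropy.
\end{corollary}

\begin{proof}
By Theorem \ref{main} such an extension would be conjugate to a Lipschitz system.
It has an invariant probability measure, which must project to Lebesgue measure on
$\T^2$, and this contradicts Theorem \ref{nomodel}.
\end{proof}

\section{Conclusion}

We have shown that for actions of $\Z^d$ on zero-dimensional spaces, finite
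geometric entropy is both necessary and sufficient for a Lipschitz model in a
Euclidean space. When $d\ge2$ there is no such criterion on general
finite-dimensional spaces, nor for measure-preserving actions, since arbitrarily
slow growth of orbits is compatible with the absence of any Lipschitz model.

These results leave several questions open.
\begin{enumerate}
\item For $d\ge2$, is every Lipschitz system conjugate to a Lipschitz action on a
subset of a Euclidean space? Theorem \ref{main} gives this only in topological
dimension zero.
\item Our models are defined on compact subsets of $\R^N$. When can they be
extended to commuting bi-Lipschitz homeomorphisms of the whole space?
\item Does Theorem \ref{main} hold for finitely generated nilpotent groups?
\item Is there an intrinsic description of the ergodic actions of $\Z^d$ that are
isomorphic to Lipschitz systems?
\end{enumerate}

\begin{thebibliography}{99}

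\bibitem{AK} D.~V. Anosov \& A.~B. Katok (1970) New examples in smooth ergodic
theory. Ergodic diffeomorphisms. {\it Trudy Moskov. Mat. Ob\v s\v c.} {\bf 23},
3--36.

\bibitem{As} P. Assouad (1983) Plongements lipschitziens dans $\R^n$. {\it Bull.
Soc. Math. France} {\bf 111}, 429--448.

\bibitem{AGLP} B. Awerbuch, A.~V. Goldberg, M. Luby \& S.~A. Plotkin (1989) Network
decomposition and locality in distributed computation. {\it Proc. 30th IEEE
Symposium on Foundations of Computer Science}, 364--369.

\bibitem{Co} J.-P. Conze (1972) Entropie d'un groupe ab\'elien de transformations.
{\it Z. Wahrsch. Verw. Gebiete} {\bf 25}, 11--30.

\bibitem{DKN} B. Deroin, V. Kleptsyn \& A. Navas (2007) Sur la dynamique
unidimensionnelle en r\'egularit\'e interm\'ediaire. {\it Acta Math.} {\bf 199},
199--262.

\bibitem{Fu} H. Furstenberg (1961) Strict ergodicity and transformation of the
torus. {\it Amer. J. Math.} {\bf 83}, 573--601.

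\bibitem{GLW} \'E. Ghys, R. Langevin \& P. Walczak (1988) Entropie g\'eom\'etrique
des feuilletages. {\it Acta Math.} {\bf 160}, 105--142.

\bibitem{GS} V.~S. Grinberg \& S.~V. Sevast'yanov (1980) Value of the Steinitz
constant. {\it Funct. Anal. Appl.} {\bf 14}, 125--126.

\bibitem{Ho} M. Hochman (2012) Slow entropy and differentiable models for
infinite-measure preserving $\Z^k$ actions. {\it Ergodic Theory Dynam. Systems}
{\bf 32}, 653--674.

\bibitem{Hu} S. Hurder (2017) Lipschitz matchbox manifolds. In {\it Geometry,
Dynamics, and Foliations 2013}, Adv. Stud. Pure Math. {\bf 72}.

\bibitem{KKW} A. Kanigowski, A. Katok \& D. Wei (2020) Survey on entropy-type
invariants of sub-exponential growth in dynamical systems. arXiv:2004.04655.

\bibitem{KT} A. Katok \& J.-P. Thouvenot (1997) Slow entropy type invariants and
smooth realization of commuting measure-preserving transformations. {\it Ann. Inst.
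H. Poincar\'e Probab. Statist.} {\bf 33}, 323--338.

\bibitem{KW} Y. Katznelson \& B. Weiss (1972) Commuting measure-preserving
transformations. {\it Israel J. Math.} {\bf 12}, 161--173.

\bibitem{Kr70} W. Krieger (1970) On entropy and generators of measure-preserving
transformations. {\it Trans. Amer. Math. Soc.} {\bf 149}, 453--464.

\bibitem{Kr82} W. Krieger (1982) On the subsystems of topological Markov chains.
{\it Ergodic Theory Dynam. Systems} {\bf 2}, 195--202.

\bibitem{Ku} A.~G. Kushnirenko (1965) An upper bound for the entropy of a classical
dynamical system. {\it Dokl. Akad. Nauk SSSR} {\bf 161}, 37--38.

\bibitem{Li} N. Linial (1992) Locality in distributed graph algorithms. {\it SIAM
J. Comput.} {\bf 21}, 193--201.

\bibitem{OR} E.~J. Olson \& J.~C. Robinson (2010) Almost bi-Lipschitz embeddings
and almost homogeneous sets. {\it Trans. Amer. Math. Soc.} {\bf 362}, 145--168.

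\bibitem{OA} OpenAI (2026) A zero-entropy system without a smooth positive-volume
model. Preprint, github.com/openai/math.

\bibitem{RR} S. Roth \& Z. Roth (2018) Inequalities for entropy, Hausdorff
dimension, and Lipschitz constants. arXiv:1807.01196.

\end{thebibliography}

\end{document}
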